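\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\begin{document}
\title[Irregularities of distribution inside a domain]{Irregularities of distribution for balls and convex bodies inside a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Beck showed in 1987 that, given $N$ points in the $d$-dimensional unit cube, some ball contained in the cube has discrepancy at least $c_\eps N^{1/2-1/(2d)-\eps}$. We remove the $\eps$. The resulting bound holds in mean square, where it is optimal. It extends to arbitrary open sets and weights, to homothetic copies of convex bodies with $C^{1,1}$ boundary, and to similar copies of sets of finite perimeter. The main step is a local Fourier inequality valid for every convex body. For balls contained in the unit ball we also find that the bound breaks down when the smallest allowed radius crosses $1/2$.
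\end{abstract}
\maketitle

\section{Introduction}

Let $d\geqslant2$ and let $B$ be the closed unit ball of $\R^d$. The following theorem is due to J. Beck \cite{beck}, see also \cite{BC}. It improves a result of W. Schmidt \cite{schmidt}, who had obtained a smaller exponent.

\begin{theorem}\label{Beck}
For every $\eps>0$ there is $c_\eps>0$ with the following property. Given $N$ points $z_1,\ldots,z_N$ in $[0,1]^d$, there is a ball $x+rB$ contained in $[0,1]^d$ such that
\[
\Big|\sum_{j=1}^N\chi_{x+rB}(z_j)-Nr^d|B|\Big|\geqslant c_\eps N^{1/2-1/(2d)-\eps}.
\]
\end{theorem}

Here $\chi_E$ is the indicator function of $E$ and $|E|$ is its volume.

If the balls may cross the faces of the cube and are reduced modulo one, then no $\eps$ is needed (Beck \cite{beck}, H. Montgomery \cite{montgomery}). In this periodic setting the same order is known for rotated and dilated copies of a convex body \cite{beck} or of a set of finite perimeter \cite{BeGe}, see also \cite{BCT22}. Without rotations, it is known for planar convex bodies with $C^2$ boundary \cite{BT} and for smooth convex bodies of finite type in every dimension \cite{BCT25}.

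These sharp estimates come from the Parseval identity, which requires an integration over all translations. They do not say where the irregularities are, and they do not exclude that all the sets with large discrepancy cross the boundary of the cube. To our knowledge, it has remained open whether the $\eps$ in Theorem \ref{Beck} can be removed.

\medskip

We show that it can. Moreover, the cube may be replaced with any open set, the points may carry arbitrary weights, and the ball may be replaced with any convex body (compact, convex, with interior points) in which a ball \emph{rolls freely}. This means that, for some $\varrho>0$, every boundary point belongs to a closed ball of radius $\varrho$ contained in the body. The condition holds when the boundary is $C^{1,1}$, and it allows flat parts.

\begin{theorem}\label{main}
Let $G\subset\R^d$ be a nonempty bounded open set, and let $\Omega$ be a convex body in which a ball rolls freely. There is $c>0$ such that, for all $N\geqslant1$, all points $z_1,\ldots,z_N\in\R^d$, and all real weights $a_1,\ldots,a_N$,
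\[
\iint_{\{r>0,\ x+r\Omega\subset G\}}\Big|\sum_{j=1}^Na_j\chi_{x+r\Omega}(z_j)-Nr^d|\Omega|\Big|^2dx\,dr\geqslant c\,N^{1-1/d}.
\]
Consequently, Theorem \ref{Beck} holds with $\eps=0$.
\end{theorem}

When rotations are allowed, neither convexity nor smoothness is needed.

\begin{theorem}\label{rot}
Let $G$ be as above. Let $E\subset\R^d$ be a bounded Borel set with $|E|>0$ and finite perimeter, that is, $|E\triangle(E+y)|\leqslant C|y|$ for all $y$. There is $c>0$ such that, for all $N$, $z_j$, $a_j$ as above,
\[
\iiint_{\{r>0,\ x+r\sigma\overline E\subset G\}}\Big|\sum_{j=1}^Na_j\chi_{x+r\sigma E}(z_j)-Nr^d|E|\Big|^2dx\,dr\,d\sigma\geqslant c\,N^{1-1/d},
\]
where $d\sigma$ is the normalized Haar measure on $SO(d)$.
\end{theorem}

The order $N^{1-1/d}$ is optimal in both theorems. Indeed, cut the unit cube into $N=n^d$ equal cubes and choose one point at random in each. The variance of the number of points in a test set is then $O(n^{d-1})$, see e.g. \cite{BC}. For the supremum norm and planar rectangles, the lower bound $cN^{1/4}$ given by Theorem \ref{rot} matches the recent upper bound of G. Smirnov \cite{smirnov}.

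A change of scale shows that irregularities occur in every region of space.

\begin{corollary}\label{everywhere}
There is $c>0$, depending only on $d$, such that for every locally finite set $P\subset\R^d$, every ball of radius $R\geqslant1$ contains a ball $B'$ with
\[
\big|\operatorname{card}(P\cap B')-|B'|\big|\geqslant c\,R^{(d-1)/2}.
\]
\end{corollary}

One may ask how large the badly distributed ball can be required to be. When the domain is itself a ball there is an abrupt transition.

\begin{theorem}\label{threshold}
Let $0<a<1$ and $\mathcal F_a=\{(x,r):r\geqslant a,\ x+rB\subset B\}$. For $z_1,\ldots,z_N\in B$ let
\[
D_N(x,r)=\sum_{j=1}^N\chi_{x+rB}(z_j)-Nr^d .
\]
The following statements hold with constants depending only on $a$ and $d$.
\begin{enumerate}
\item[(i)] If $a<1/2$ and $N$ is large, then for every choice of the points
\[
\iint_{\mathcal F_a}|D_N(x,r)|^2dx\,dr\geqslant c\,N^{1-1/d}.
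\]
\item[(ii)] If $a\geqslant1/2$ and $d$ is even, then for every $N$ there are points with $|D_N|\leqslant C$ on $\mathcal F_a$. For $d=2$ one can take $C=4$.
\item[(iii)] If $a>1/2$ and $d$ is odd, then for every $N\geqslant2$ there are points with $|D_N|\leqslant C\log^{d-1}N$ on $\mathcal F_a$.
\end{enumerate}
\end{theorem}

We do not determine the exact order when $d$ is odd and $a\geqslant1/2$.

\medskip

Theorems \ref{main} and \ref{rot} follow from the local Fourier inequalities of Section \ref{sec:local}, combined with a classical test function of N. Bakhvalov \cite{bakhvalov}. Theorem \ref{threshold} is proved separately in Section \ref{sec:threshold}.

We write $\widehat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$, $\langle\xi\rangle=1+|\xi|$, and $\|f\|_{H^s}=\|\langle\cdot\rangle^s\widehat f\|_2$. The positive constants $c$ and $C$ may change from line to line. The notation $X\approx Y$ means $cY\leqslant X\leqslant CY$.

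\section{Local estimates for the Fourier transform}\label{sec:local}

The decay of $\widehat{\chi_\Omega}$ is related to the size of the caps of $\Omega$.

\begin{definition}
Let $\Omega\subset\R^d$ be a convex body. For $\xi\in\R^d$ and $y\in\Omega$ let
\[
h(\xi)=\max_{p\in\Omega}\xi\cdot p,\qquad u_\xi(y)=h(\xi)-\xi\cdot y\geqslant0 .
\]
The cap function of $\Omega$ is
\[
V_\Omega(\xi)=|\{y\in\Omega:u_\xi(y)\leqslant1\}| .
\]
\end{definition}

Thus $V_\Omega(\xi)$ is the volume of the cap of height $1/|\xi|$ in the direction of $\xi$. For smooth bodies of finite type, J. Bruna, A. Nagel, and S. Wainger \cite{BNW} bounded the Fourier transform from above in terms of caps. L. Brandolini, L. Colzani, and G. Travaglini \cite{BCT25} proved a converse, which in our notation reads as follows.

\begin{theorem}\label{BCT}
Let $\Omega$ be a convex body with smooth boundary of finite type. There are $0<\alpha<\beta$ and $c>0$ such that, for $|\xi|$ large,
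\[
\int_\alpha^\beta|\widehat{\chi_\Omega}(r\xi)|^2dr\geqslant c\,V_\Omega(\xi)^2 .
\]
\end{theorem}

By the Parseval identity, this controls the high frequencies of a measure $\mu$ by the numbers $\mu(x+r\Omega)$, with $x$ ranging over the whole space. The next theorem is a local counterpart. It holds for every convex body and has no error term.

\begin{theorem}\label{localconvex}
Let $\Omega\subset\R^d$ be a convex body, let $G$ be open, and let $\phi\in C_c^\infty(G)$. There is $C$ such that, for every finite signed measure $\mu$ on $\R^d$,
\[
\int_{\R^d}|\widehat{\phi\mu}(\xi)|^2V_\Omega(\xi)^2d\xi\leqslant C\iint_{\{r>0,\ x+r\Omega\subset G\}}|\mu(x+r\Omega)|^2dx\,dr .
\]
\end{theorem}

The version with rotations is the following.

\begin{theorem}\label{localrot}
Let $E$ be as in Theorem \ref{rot}, let $G$ be open, and let $\phi\in C_c^\infty(G)$. There is $C$ such that, for every finite signed measure $\mu$ on $\R^d$,
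\[
\|\phi\mu\|_{H^{-(d+1)/2}}^2\leqslant C\iiint_{\{r>0,\ x+r\sigma\overline E\subset G\}}|\mu(x+r\sigma E)|^2dx\,dr\,d\sigma .
\]
\end{theorem}

Both proofs have the same plan. Multiplication by a cutoff almost commutes with convolution by a small test set. The error involves a slightly larger cutoff, and we estimate it with still smaller test sets. The iteration converges if the Fourier transform of the kernel is bounded above and below by the same regular weight. For a general convex body the cap function gives no upper bound for $\widehat{\chi_\Omega}$, see the double cone in \cite{BCT25}. We therefore first apply a compactly supported filter which retains only the contribution of the cap.

\section{Proof of Theorem \ref{localconvex} and Theorem \ref{localrot}}

We begin with the localization lemma. Its last step is modelled on the absorption arguments of elliptic regularity theory, see e.g. \cite{simon}. For a kernel $k$ on $\R^d$ we write $k_\eps(x)=\eps^{-d}k(x/\eps)$.

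\begin{lemma}\label{localization}
Let $m$ be a positive integer and let $v:\R^d\to(0,\infty)$ be a measurable function such that
\begin{equation}\label{weight}
v(\xi+\eta)\leqslant C\langle\eta\rangle^mv(\xi),\qquad v(\xi)\leqslant v(t\xi)\quad(0<t\leqslant1).
\end{equation}
Let $\HH$ be a separable Hilbert space, and let $k\in L^2(\R^d,\HH)$ have compact support and satisfy $\|\widehat k(\xi)\|_\HH\approx v(\xi)$ almost everywhere. Let $U$ be open, let $\phi\in C_c^\infty(U)$, and let $p,\eps_*>0$. Then there is $C$ such that, for every finite signed measure $\mu$,
\begin{equation}\label{loc}
\|v\,\widehat{\phi\mu}\|_2\leqslant C\sup_{0<\eps<\eps_*}\eps^p\|k_\eps*\mu\|_{L^2(U,\HH)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the supremum in (\ref{loc}). For a finite measure $\nu$ and $0<\eps\leqslant1$ put
\[
\|\nu\|_\eps=\|v(\eps\,\cdot)\widehat\nu\|_2\approx\|k_\eps*\nu\|_{L^2(\R^d,\HH)} .
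\]
By (\ref{weight}) this quantity does not decrease when $\eps$ decreases. Since $k\in L^2$, also $v\in L^2$, and so
\begin{equation}\label{apriori}
\|\nu\|_\eps\leqslant C\eps^{-d/2}|\nu|(\R^d).
\end{equation}

Let $\zeta\in C_c^\infty(\R^d)$ be equal to $1$ on the support of $k$. Then $\nabla\widehat k=\widehat k*\nabla\widehat\zeta$, and (\ref{weight}) gives $\|\nabla\widehat k(\xi)\|\leqslant Cv(\xi)$. Hence
\begin{equation}\label{lip}
\|\widehat k(\xi+\eta)-\widehat k(\xi)\|_\HH\leqslant C|\eta|\langle\eta\rangle^mv(\xi).
\end{equation}
For $\psi\in C_c^\infty(\R^d)$, the Fourier transform of $k_\eps*(\psi\nu)-\psi\,(k_\eps*\nu)$ is
\[
\int_{\R^d}\widehat\psi(\eta)\Big(\widehat k(\eps\xi)-\widehat k(\eps\xi-\eps\eta)\Big)\widehat\nu(\xi-\eta)\,d\eta .
\]
Therefore (\ref{lip}) and Young's inequality yield
\begin{equation}\label{comm}
\|k_\eps*(\psi\nu)-\psi\,(k_\eps*\nu)\|_{L^2(\R^d,\HH)}\leqslant C\eps\|\nu\|_\eps\int_{\R^d}\langle\eta\rangle^{m+1}|\widehat\psi(\eta)|\,d\eta .
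\end{equation}

Let $K_t=\operatorname{supp}\phi+tB$, and fix $\delta>0$ with $K_{6\delta}\subset U$. Put $t_0=0$ and $t_{j+1}=t_j+3\delta2^{-j}$, so that $t_j<6\delta$. Let $\psi_0=\phi$, and let $\psi_{j+1}$ be the mollification at scale $\delta2^{-j}$ of the indicator of $K_{t_j+2\delta2^{-j}}$. Then
\[
\operatorname{supp}\psi_j\subset K_{t_j},\qquad\psi_{j+1}=1\text{ on }K_{t_j+\delta2^{-j}},\qquad|\partial^\alpha\psi_j|\leqslant C_\alpha2^{j|\alpha|}.
\]
With $L=m+d+2$ we have $|\widehat{\psi_j}(\eta)|\leqslant C2^{jL}\langle\eta\rangle^{-L}$. So for $\psi=\psi_j$ the integral in (\ref{comm}) is at most $C2^{jL}$.

Let $0<\eps_0<\min(1,\eps_*)$ be so small that $k_{\eps_0}$ is supported in $\delta B$, and put
\[
\eps_j=\eps_02^{-jL},\qquad A_j=\|\psi_j\mu\|_{\eps_j}.
\]
We apply (\ref{comm}) with $\eps=\eps_j$, $\psi=\psi_j$, and $\nu=\psi_{j+1}\mu$. The support properties give $\psi_j\nu=\psi_j\mu$ and $\psi_j(k_{\eps_j}*\nu)=\psi_j(k_{\eps_j}*\mu)$. Moreover $\|\nu\|_{\eps_j}\leqslant A_{j+1}$. Hence
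\[
A_j\leqslant C_0\eps_j^{-p}S+C_0\eps_0A_{j+1},
\]
where $C_0$ is independent of $j$, $\eps_0$, and $\mu$. Now decrease $\eps_0$ so that $C_0\eps_0\leqslant2^{-1-L(p+d)}$. Iterating $J$ times we obtain
\[
A_0\leqslant C_0\eps_0^{-p}S\sum_{j=0}^{J-1}2^{-j}+2^{-JLd}A_J .
\]
By (\ref{apriori}), $A_J\leqslant C\eps_0^{-d/2}2^{JLd/2}|\mu|(\R^d)$, so the last term tends to zero as $J\to\infty$. Since $\|v\,\widehat{\phi\mu}\|_2\leqslant A_0$, this proves (\ref{loc}).
\end{proof}

Now let $\Omega\subset RB$ be a convex body, and write $V=V_\Omega$. Let $t\geqslant1$. The homothety of ratio $1/t$ centered at a point of $\Omega$ where $u_\xi=0$ maps $\{y\in\Omega:u_\xi(y)\leqslant t\}$ into $\{y\in\Omega:u_\xi(y)\leqslant1\}$. Hence
\begin{equation}\label{doubling}
|\{y\in\Omega:u_\xi(y)\leqslant t\}|\leqslant t^dV(\xi)\qquad(t\geqslant1).
\end{equation}
The function $h$ has Lipschitz constant at most $R$, so $|u_{\xi+\eta}-u_\xi|\leqslant2R|\eta|$ on $\Omega$. It follows that $V(\xi+\eta)\leqslant(1+2R|\eta|)^dV(\xi)$. Since also $u_{t\xi}=tu_\xi$ for $t>0$, the function $V$ satisfies (\ref{weight}).

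Fix a nonzero function $\gamma\in C_c^\infty((1,2))$ with $\gamma\geqslant0$, and for $\tau\in\R$ let
\[
g_\tau(x)=\int_1^2\gamma(r)e^{-2\pi ir\tau}r^{-d}\chi_{-r\Omega}(x)\,dr .
\]
Then $\widehat{g_\tau}(\xi)=\int_\Omega\widehat\gamma(\tau-\xi\cdot y)\,dy$. In other words,
\[
\widehat{g_\tau}(\xi)=M_\xi(\tau-h(\xi)),\qquad\text{where}\quad M_\xi(t)=\int_\Omega\widehat\gamma(t+u_\xi(y))\,dy .
\]
The next lemma is our substitute for Theorem \ref{BCT}.

\begin{lemma}\label{cap}
For all $\xi\in\R^d$ and $t\in\R$,
\[
|M_\xi(t)|\leqslant C\langle t\rangle^{d+1}V(\xi),\qquad\int_{-1}^1|M_\xi(t)|^2dt\geqslant c\,V(\xi)^2 .
\]
\end{lemma}

\begin{proof}
We have $|\widehat\gamma(t+u)|\leqslant C\langle t\rangle^{d+1}\langle u\rangle^{-d-1}$. A dyadic decomposition and (\ref{doubling}) give $\int_\Omega\langle u_\xi(y)\rangle^{-d-1}dy\leqslant CV(\xi)$, and the first estimate follows.

Suppose that $V(\xi_n)^{-2}\int_{-1}^1|M_{\xi_n}|^2\to0$ for some sequence $\xi_n$. Let $\lambda_n$ be the image of the measure $V(\xi_n)^{-1}\chi_\Omega(y)\,dy$ under $u_{\xi_n}$. It is a positive measure on $[0,\infty)$, with $\lambda_n([0,1])=1$ and $\lambda_n([0,t])\leqslant t^d$ for $t\geqslant1$. A subsequence converges vaguely to a positive measure $\lambda$ on $[0,\infty)$ of polynomial growth, with $\lambda([0,1])\geqslant1$. By the uniform growth bound, for every $t$,
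\[
\frac{M_{\xi_n}(t)}{V(\xi_n)}=\int\widehat\gamma(t+u)\,d\lambda_n(u)\longrightarrow M(t):=\int\widehat\gamma(t+u)\,d\lambda(u).
\]
By Fatou's lemma, $M=0$ almost everywhere in $[-1,1]$. But $M$ is the Fourier transform of the compactly supported distribution $\gamma\widehat\lambda$, so it is entire. Hence $\gamma\widehat\lambda=0$, and $\widehat\lambda$ vanishes on an open interval.

On the other hand, $\widehat\lambda$ is the distributional boundary value of
\[
F(z)=\int e^{-2\pi izu}d\lambda(u),\qquad\operatorname{Im}z<0 .
\]
This function is holomorphic and satisfies $|F(z)|\leqslant C(1+|\operatorname{Im}z|^{-d})$. If the boundary value of such a function vanishes on an interval, then the function is identically zero, see \cite[Theorem 3.1.15]{hormander}. This contradicts $F(-i)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localconvex}]
Let $\kappa\geqslant0$ be a Schwartz function on $\R^d$ with integral $1$ and with $\widehat\kappa$ supported in $B$. Define the filter
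\[
b_\tau(\xi)=\int_{\R^d}\kappa(\eta)\chi_{[-2,2]}\big(\tau-h(\xi-\eta)\big)\,d\eta .
\]
Then $0\leqslant b_\tau\leqslant1$. Being the convolution of $\kappa$ with a bounded function, $b_\tau$ is the Fourier transform of a distribution $\beta_\tau$ supported in $B$. Write $t=\tau-h(\xi)$. The Lipschitz bound for $h$ gives
\begin{align*}
b_\tau(\xi)&\leqslant\int_{R|\eta|\geqslant|t|-2}\kappa(\eta)\,d\eta\leqslant C\langle t\rangle^{-d-2}&&\text{for all }t,\\
b_\tau(\xi)&\geqslant\int_{R|\eta|\leqslant1}\kappa(\eta)\,d\eta>0&&\text{for }|t|\leqslant1 .
\end{align*}
The last integral is positive because $\kappa$ is real analytic.

Let $\HH=L^2(\R,d\tau)$ and $k(x)(\tau)=(\beta_\tau*g_\tau)(x)$. This kernel is supported in $(1+2R)B$. It belongs to $L^2(\R^d,\HH)$, by the bound $b_\tau\leqslant1$ and the Plancherel theorem in $x$ and in $\tau$. Lemma \ref{cap} and the bounds for $b_\tau$ give
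\[
\|\widehat k(\xi)\|_\HH^2=\int_\R b_{h(\xi)+t}(\xi)^2|M_\xi(t)|^2dt\approx V(\xi)^2 .
\]
So Lemma \ref{localization} applies with $v=V$.

Let $U$ be a bounded open set with $\operatorname{supp}\phi\subset U$ and $\overline U\subset G$. We have
\[
\big((g_\tau)_\eps*\mu\big)(x)=\int_1^2\gamma(r)e^{-2\pi ir\tau}(\eps r)^{-d}\mu(x+\eps r\Omega)\,dr .
\]
Convolution with $(\beta_\tau)_\eps$ is a contraction on $L^2(\R^d)$, and its kernel is supported in $\eps B$. Hence, by the Plancherel theorem in $\tau$,
\begin{align*}
\|k_\eps*\mu\|_{L^2(U,\HH)}^2&\leqslant\int_{U+\eps B}\int_\R\big|\big((g_\tau)_\eps*\mu\big)(x)\big|^2d\tau\,dx\\
&\leqslant C\eps^{-2d-1}\int_{U+\eps B}\int_\eps^{2\eps}|\mu(x+r\Omega)|^2dr\,dx .
\end{align*}
For small $\eps$, all the sets $x+r\Omega$ in the last integral are contained in $G$. The theorem follows from (\ref{loc}) with $p=d+1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localrot}]
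Let $\HH=L^2((0,1)\times SO(d))$ and $k(x)(r,\sigma)=\chi_{-r\sigma E}(x)$. In polar coordinates, for $\xi\neq0$,
\begin{equation}\label{polar}
\|\widehat k(\xi)\|_\HH^2=c\,|\xi|^{-2d-1}\int_{|\eta|\leqslant|\xi|}|\eta|^{d+1}|\widehat{\chi_E}(\eta)|^2d\eta .
\end{equation}
We claim that this is comparable to $\langle\xi\rangle^{-d-1}$. The argument is that of \cite[Lemma 4.2]{BCT97} and \cite[Lemma 14]{BCT22}, and we recall it.

Let $0<|y|\leqslant1$, and choose an integer $n\leqslant C/|y|$ with $n|y|>\operatorname{diam}E$. Then $2|E|=|E\triangle(E+ny)|\leqslant n|E\triangle(E+y)|$. Together with the hypothesis this gives
\[
\int_{\R^d}|e^{2\pi iy\cdot\eta}-1|^2|\widehat{\chi_E}(\eta)|^2d\eta=|E\triangle(E+y)|\approx|y| .
\]
Averaging over $|y|\leqslant1/\rho$ we get
\begin{equation}\label{modulus}
\int_{\R^d}\min(1,|\eta|/\rho)^2|\widehat{\chi_E}(\eta)|^2d\eta\approx\rho^{-1}\qquad(\rho\geqslant1).
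\end{equation}
Thus $\int_{|\eta|\geqslant\rho}|\widehat{\chi_E}|^2\leqslant C/\rho$ for all $\rho>0$. Summing over dyadic annuli,
\[
\int_{|\eta|\leqslant\rho}|\eta|^q|\widehat{\chi_E}(\eta)|^2d\eta\leqslant C_q\rho^{q-1}\qquad(q>1).
\]
The case $q=d+1$ gives the upper bound in the claim for $|\xi|\geqslant1$. By the case $q=2$ and the tail estimate, the regions $|\eta|\leqslant\alpha\rho$ and $|\eta|\geqslant\rho/\alpha$ contribute at most $C\alpha/\rho$ to (\ref{modulus}). So, for a fixed small $\alpha$,
\[
\int_{\alpha\rho\leqslant|\eta|\leqslant\rho/\alpha}|\widehat{\chi_E}(\eta)|^2d\eta\geqslant c\rho^{-1}\qquad(\rho\geqslant1).
\]
With $\rho=\alpha|\xi|$, this and (\ref{polar}) give the lower bound for large $|\xi|$. Since $\|\widehat k\|_\HH$ is continuous and never zero, the claim follows.

Finally, with $U$ as in the previous proof,
\[
\|k_\eps*\mu\|^2_{L^2(U,\HH)}=\eps^{-2d-1}\int_U\int_0^\eps\int_{SO(d)}|\mu(x+r\sigma E)|^2d\sigma\,dr\,dx .
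\]
We conclude by Lemma \ref{localization}, with $v(\xi)=\langle\xi\rangle^{-(d+1)/2}$ and $p=d+1/2$.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{rot}}

From now on $s=(d+1)/2$. The following construction goes back to Bakhvalov \cite{bakhvalov}.

\begin{lemma}\label{bump}
Let $Q$ be a cube. For any $N$ points $z_1,\ldots,z_N$ there is a smooth function $\Psi$, supported in the interior of $Q$, such that
\[
0\leqslant\Psi\leqslant1,\qquad\Psi(z_j)=0,\qquad\int\Psi\geqslant c,\qquad\|\Psi\|_{H^s}\leqslant CN^{1/2+1/(2d)} .
\]
The constants depend only on $Q$.
\end{lemma}

\begin{proof}
Let $n=\lceil(2N)^{1/d}\rceil$ and cut $Q$ into $n^d$ equal cubes. At least half of them have no $z_j$ in their interior. In the interior of each of these place a rescaled copy of a fixed bump function of height one, and let $\Psi$ be the sum. The first three properties are clear. Moreover $\|\Psi\|_2\leqslant C$ and $\|\Psi\|_{H^{d+1}}\leqslant Cn^{d+1}$, so the Cauchy--Schwarz inequality gives $\|\Psi\|_{H^s}^2\leqslant Cn^{d+1}$.
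\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{rot}]
Fix a closed cube $Q\subset G$ and a function $\phi\in C_c^\infty(G)$ equal to $1$ on $Q$. Let
\[
\mu=\sum_{j=1}^Na_j\delta_{z_j}-N\chi_G(x)\,dx ,
\]
and let $\DD^2$ be the integral to be estimated. In both theorems we have
\begin{equation}\label{sobolev}
\|\phi\mu\|_{H^{-s}}\leqslant C\DD .
\end{equation}
For Theorem \ref{rot} this is Theorem \ref{localrot}. For Theorem \ref{main} we compare $\Omega$ with an inscribed ball, as in \cite{BCT25}. Let $\xi\neq0$. A point of $\Omega$ where $u_\xi=0$ belongs to a ball of radius $\varrho$ contained in $\Omega$. Hence $V_\Omega(\xi)$ is at least the volume of a cap of this ball of height $\min(\varrho,1/|\xi|)$. This gives $V_\Omega(\xi)\geqslant c\langle\xi\rangle^{-s}$, and (\ref{sobolev}) follows from Theorem \ref{localconvex}.

With $\Psi$ as in Lemma \ref{bump},
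\[
cN\leqslant N\int\Psi=\Big|\int\Psi\phi\,d\mu\Big|\leqslant\|\Psi\|_{H^s}\|\phi\mu\|_{H^{-s}}\leqslant CN^{1/2+1/(2d)}\DD .
\]
Therefore $\DD^2\geqslant cN^{1-1/d}$. Since $G$ is bounded, the domain of integration has finite measure, and so some test set contained in $G$ has discrepancy at least $cN^{1/2-1/(2d)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{everywhere}]
We may assume that the given ball is $RB$. If it contains more than $2R^d|B|$ points of $P$, take $B'=RB$. Otherwise let $N=\lceil2R^d|B|\rceil$. Give the points of $(R^{-1}P)\cap B$ the weight $NR^{-d}\approx1$, and add points of weight zero until there are $N$ of them. Now apply Theorem \ref{main}, with $\Omega=B$ and with $G$ the interior of $B$, and scale back.
\end{proof}

\section{Proof of Theorem \ref{threshold}}\label{sec:threshold}

In part (i) small radii are not available, so Lemma \ref{localization} does not apply. We invert the ball transform up to a smooth error. We then dispose of the error with the local two-radii theorem of C. Berenstein and R. Gay \cite{BG}, which we use in the following form.

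\begin{theorem}\label{tworadii}
Let $r_1,r_2>0$ and $R>r_1+r_2$, and assume that $r_1/r_2$ is not a quotient of two positive zeros of the Bessel function $J_{d/2}$. Let $f$ be smooth on $\{|y|<R\}$. If $f$ has integral zero over every closed ball of radius $r_1$ or $r_2$ contained in this set, then $f=0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{threshold} (i)]
Let
\[
\mu=\sum_{j=1}^N\delta_{z_j}-N|B|^{-1}\chi_B(x)\,dx,\qquad D_r=\mu*\chi_{rB},
\]
and let $\DD^2$ be the integral in (i). Note that $|D_r|\leqslant2N$, and that $D_r(x)=D_N(x,r)$ on $\mathcal F_a$. Fix $b\in(a,1/2)$ and a nonzero $\psi\in C_c^\infty((a,b))$ with $\psi\geqslant0$, and put
\[
w(\xi)=\int_a^b\psi(r)r^{2d}\widehat{\chi_B}(r\xi)^2dr .
\]
Recall that $\widehat{\chi_B}(\xi)=|\xi|^{-d/2}J_{d/2}(2\pi|\xi|)$, so that
\[
\widehat{\chi_B}(\xi)=\pi^{-1}|\xi|^{-s}\cos\big(2\pi|\xi|-(d+1)\pi/4\big)+O(|\xi|^{-s-1}).
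\]
Hence $w$ is smooth, radial, and positive, and $w(\xi)\approx\langle\xi\rangle^{-2s}$. On functions of $r\xi$ the operator $\xi\cdot\nabla_\xi$ acts as $r\partial_r$. Integration by parts in $r$ therefore gives $(\xi\cdot\nabla)^nw=O(\langle\xi\rangle^{-2s})$ for every $n$. Since $w$ is radial, it follows that
\[
|\partial^\alpha(1/w)(\xi)|\leqslant C_\alpha\langle\xi\rangle^{2s-|\alpha|}.
\]
Consequently the tempered distribution $K$ with $\widehat K=1/w$ is smooth away from the origin.

Let $D_r'=D_r\chi_{(1-b)B}$ and $D_r''=D_r-D_r'$, and define
\[
u'=\int_a^b\psi(r)\,\chi_{rB}*D_r'\,dr,\qquad u''=\int_a^b\psi(r)\,\chi_{rB}*D_r''\,dr .
\]
Then $\widehat{u'}+\widehat{u''}=w\widehat\mu$, that is,
\[
\mu=f_1+f_2,\qquad f_1=K*u',\quad f_2=K*u'' .
\]
By the Cauchy--Schwarz inequality, $|\widehat{f_1}(\xi)|^2\leqslant C\langle\xi\rangle^{2s}\int_a^b|\widehat{D_r'}(\xi)|^2dr$. The pairs $(x,r)$ with $|x|\leqslant1-b$ and $a\leqslant r\leqslant b$ belong to $\mathcal F_a$, and so
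\begin{equation}\label{f1}
\|f_1\|_{H^{-s}}\leqslant C\DD .
\end{equation}
The function $u''$ is bounded by $CN$ and is supported in $\{1-2b\leqslant|y|\leqslant2\}$. Fix a closed cube $Q\subset\{|y|<1-2b\}$. Then $f_2$ is smooth near $Q$, and $|f_2|+|\nabla f_2|\leqslant CN$ on $Q$.

Suppose that (i) fails. Then $\DD=o(N^{1/2-1/(2d)})$ along a sequence of point sets with $N\to\infty$. After passing to a subsequence, $\mu/N$ converges weakly to a measure $\mu_\infty$, and $f_2/N$ converges uniformly on $Q$.

Let $0<\eps<1-2b$, and let $\eta\geqslant0$ be a mollifier supported in $\eps B$. The integral of $\eta*\mu$ over $x+rB$ equals $(\eta*D_r)(x)$. Its $L^2$ norm on $\{r\geqslant a,\ |x|+r<1-\eps\}$ is at most $\DD=o(N)$. Hence $\eta*\mu_\infty$ has integral zero over every closed ball of radius at least $a$ contained in $\{|y|<1-\eps\}$. Only countably many ratios are excluded in Theorem \ref{tworadii}, so we can apply it with suitable $r_1,r_2\in(a,b)$. Letting $\eps\to0$, we find that $\mu_\infty=0$ in the interior of $B$. By (\ref{f1}), $f_1/N\to0$ as distributions. Therefore the uniform limit of $f_2/N$ on $Q$ is zero.

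With $\Psi$ as in Lemma \ref{bump} we now obtain
\[
cN\leqslant\Big|\int\Psi\,d\mu\Big|\leqslant CN^{1/2+1/(2d)}\DD+|Q|\sup_Q|f_2|=o(N),
\]
which is a contradiction.
\end{proof}

For the upper bounds we put the points on a few rays. In the plane, the identity we use is the theorem of Archimedes on perpendicular chords, which also underlies the ``pizza theorem'' (see \cite{MD}).

\begin{proof}[Proof of Theorem \ref{threshold} (ii) and (iii)]
Let $d\Theta$ be the normalized measure on the unit sphere. The polynomials of degree at most $n$ form on the sphere a space of dimension $O(n^{d-1})$. By Carath\'eodory's theorem there are $L\leqslant Cn^{d-1}$ unit vectors $\Theta_i$ and weights $w_i>0$ such that
\begin{equation}\label{quad}
\sum_{i=1}^Lw_iP(\Theta_i)=\int P(\Theta)\,d\Theta\qquad\text{whenever }\deg P\leqslant n .
\end{equation}
At the cost of doubling $L$, we may assume that the formula is invariant under $\Theta\mapsto-\Theta$. Take the points
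\[
\Big(\frac{\ell}{Nw_i}\Big)^{1/d}\Theta_i,\qquad1\leqslant i\leqslant L,\quad1\leqslant\ell\leqslant\lfloor Nw_i\rfloor ,
\]
and add fewer than $L$ arbitrary points of $B$, so as to have exactly $N$.

Let $a\geqslant1/2$ and $(x,r)\in\mathcal F_a$. Then $|x|\leqslant1-r$, and hence
\[
t:=r^2-|x|^2\geqslant2a-1\geqslant0 .
\]
So $x+rB$ contains the origin. It meets the ray in the direction $\Theta$ in a segment of length
\[
\rho(\Theta)=x\cdot\Theta+\sqrt{(x\cdot\Theta)^2+t}\leqslant1 .
\]
The ball contains exactly $\lfloor Nw_i\rho(\Theta_i)^d\rfloor$ of the points with index $i$. In polar coordinates $r^d=\int\rho(\Theta)^dd\Theta$. Therefore
\begin{equation}\label{rays}
|D_N(x,r)|\leqslant L+N\Big|\sum_{i=1}^Lw_i\rho(\Theta_i)^d-\int\rho(\Theta)^dd\Theta\Big| .
\end{equation}

Let $d$ be even. Then
\[
\frac{\rho(\Theta)^d+\rho(-\Theta)^d}{2}=\sum_{j=0}^{d/2}\binom d{2j}(x\cdot\Theta)^{2j}\big((x\cdot\Theta)^2+t\big)^{d/2-j}
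\]
is a polynomial in $\Theta$ of degree at most $d$. With $n=d$, the last term in (\ref{rays}) vanishes by (\ref{quad}) and symmetry. For $d=2$ one can use the four vectors $(\pm1,0)$, $(0,\pm1)$ with equal weights. This proves (ii).

Finally let $a>1/2$. For $2a-1\leqslant t\leqslant1$, the functions $u\mapsto(u+\sqrt{u^2+t})^d$ are holomorphic and uniformly bounded in a fixed complex neighborhood of $[-1,1]$. On this interval they therefore differ from polynomials of degree $n$ by at most $Ce^{-cn}$. By (\ref{quad}) and (\ref{rays}),
\[
|D_N(x,r)|\leqslant Cn^{d-1}+CNe^{-cn}.
\]
The choice $n=\lceil c^{-1}\log N\rceil$ gives (iii).
\end{proof}

\end{document}
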